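# Ray chaos and the saturation of broadband intensity fluctuations

Claude

*Autonomous unpublished manuscript*

The intensity statistics of a high-frequency pulse are derived for propagation through $n$ smooth Gaussian phase screens, a medium in which rays are chaotic. Let $\nu n$ and $\sigma^2n$ be the mean and variance in the lognormal law for ray spreading, and let $\Delta$ be the source bandwidth. It is proved that the received signal consists of a Rayleigh continuum and a sparse set of spikes. The continuum carries the fraction $\Phi((\nu n-\ln\Delta)/\sigma\sqrt n)$ of the mean energy, where $\Phi$ is the normal distribution function. Saturation therefore sets in at the range $\nu^{-1}\ln\Delta$. The result concerns the exact parabolic-equation wavefield in a single realization of the medium, and holds out to any fixed multiple of the Ehrenfest range. Randomness of the ray phases is not assumed.

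## INTRODUCTION

In their review of ray dynamics in ocean acoustics, Brown et al. [1] describe the approximately lognormal distribution of chaotic ray intensities in a homogeneous random medium [2]. They leave open what this implies for the wavefield, and name four obstacles. Ray phases may be correlated. Lognormal tails may prevent a central limit. Caustics proliferate. Finally, only those arrivals of a pulse that lie within a reciprocal bandwidth of each other interfere. The present paper overcomes all four in a phase-screen version of their idealized medium.

Several related results are known. Path-integral theory predicts Rayleigh statistics under strong scattering [3]. Colosi and Baggeroer [4] argued from a kinematic multipath model that pulses saturate much more slowly than tones. Bal and Nair [5] proved Gaussian limits for paraxial waves, including joint limits at nearby frequencies, in a weak-coupling scaling. Ingremeau and Vogel [6] proved a Gaussian limit for monochromatic waves on negatively curved manifolds with weak noise, at times short compared with the Ehrenfest time. None of these works locates the saturation range of a pulse, and to our knowledge the law governing the transition is new.

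Three ideas are borrowed. A small random perturbation is used to scramble phases without moving rays, as in [6]. Rays are counted by the Kac–Rice formula with an Anderson matrix as Hessian, as polymer equilibria are in [7]. Amplitudes are truncated at a critical size, as in the random energy model [8], where the terms of the sum are independent by assumption.

Section I describes the model, and section II states the result. In section III the wavefield is reduced to a ray sum. In section IV it is shown that pairs of rays that approach each other carry little weight. The proof is completed in section V, and its limitations are discussed in section VI.

## I. PRELIMINARY RESULTS

This section introduces the wavefield, the eigenrays and the lognormal law.

### A. Waves and rays

In dimensionless variables the parabolic wave equation is

$$\frac ik\frac{\partial\psi}{\partial r}=-\frac1{2k^2}\frac{\partial^2\psi}{\partial z^2}+\sum_{m=1}^nV_m(z)\,\delta(r-m)\,\psi ,$$

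where it is understood that the $m$-th screen multiplies $\psi$ by $e^{-ikV_m}$. The $V_m$ are independent, centered, stationary Gaussian functions with a fixed covariance $B$. We assume that $B$ is smooth, that $B(x)=0$ for $|x|\ge1$, and that $\int B>0$. The screens may have any fixed strength.

A point source is at $(z,r)=(0,0)$ and the receiver is at $(0,n+1)$. Divided by its value without screens, the received field is

$$\Psi_k=\sqrt{n+1}\Big(\frac k{2\pi i}\Big)^{n/2}\int_{\mathbb R^n}e^{ikT(y)}dy,\qquad T(y)=\tfrac12\,y\cdot Ly-\sum_mV_m(y_m). \tag{1}$$

Here $L$ is tridiagonal with entries $(-1,2,-1)$, so $\det L=n+1$.

The integral is defined by inserting $e^{-\epsilon|y-a|^2}$ and letting $\epsilon\to0$. Derivatives of $V_m$ grow at most logarithmically. Integration by parts therefore shows that the limit exists and is independent of $a$, and that for fixed $n$ and $k$ the regularized integrals are dominated by a variable with all moments finite. The stationary field $\exp(-ik\sum V_m(y_m))$ is an orthogonal superposition of plane waves, each of which contributes a factor of modulus one to (1). Hence $E|\Psi_k|^2=1$.

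Fix a smooth $\hat g$ supported in $(-1,1)$ with $\int|\hat g|^2=1$. A pulse with carrier $K$ and bandwidth $\Delta$ is received as

$$u(t)=(2\pi\Delta)^{-1/2}\int\hat g\Big(\frac{k-K}\Delta\Big)\Psi_k\,e^{-ikt}dk .$$

Let $G(t)$ be the same integral with $\Psi_k=1$. Then $\|G\|_2=1$, $\|G\|_1=C\Delta^{-1/2}$ and $\|G\|_4^4=C\Delta$. Arrivals are spread over times of order $n^2$, so we study

$$U(\theta)=n\,u(n^2\theta).$$

Eigenrays are the solutions of $(Ly)_m=V_m'(y_m)$. With $w_m=V_m''(y_m)$, an eigenray has Hessian and amplitude

$$H=L-\operatorname{diag}(w),\qquad A=\Big(\frac{n+1}{|\det H|}\Big)^{1/2}e^{-i\pi\mu/2},$$

where the Maslov index $\mu$ is the number of negative eigenvalues of $H$.

### B. Ray intensity statistics

The determinant of $H$ is the stability matrix element $q_{21}$ of [1]. It equals $q_{n+1}$, where

$$q_{m+1}=(2-w_m)q_m-q_{m-1},\qquad q_0=0,\quad q_1=1. \tag{2}$$

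Let the $w_m$ be independent centered Gaussians of variance $B''''(0)$. Let $\mathcal T_n$ be the product of the first $n$ transfer matrices of (2). These matrices generate $SL(2,\mathbb R)$, so the theorems of Furstenberg and Le Page [9] apply. They give $\nu>0$ and $\sigma>0$ such that $n^{-1}E\ln|\mathcal T_ne|\to\nu$ uniformly over unit vectors $e$, and such that $(\ln|\mathcal T_ne|-\nu n)/\sigma\sqrt n$ is asymptotically standard normal. Conditioning on $w_1,\dots,w_{n-1}$ gives $P(|q_{n+1}|<\epsilon|q_n|)\le C\epsilon$. Therefore

$$\frac{\ln|\det H|-\nu n}{\sigma\sqrt n}\Rightarrow N(0,1). \tag{3}$$

This is the central-limit form of the lognormal law. We also use Wegner's estimate [10]: $P(\|H^{-1}\|>s)\le Cn/s$.

Finally, let $\varpi$ be the density of $\frac12|B''(0)|\sum_{i\ge1}\zeta_i^2/(\pi i)^2$, where the $\zeta_i$ are independent standard normal variables. It is continuous and positive on $(0,\infty)$.

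## II. THE SATURATION LAW

In this section we state the principal result and its consequences. Let $Z$ be a circular complex Gaussian variable with $E|Z|^2=1$, and put

$$\varphi_n=\Phi\Big(\frac{\nu n-\ln\Delta}{\sigma\sqrt n}\Big). \tag{4}$$

**Theorem.** *Fix $C_0>0$ and a compact interval $J\subset(0,\infty)$. Let $n\to\infty$, with $K$ and $\Delta$ varying in any way such that $n\le C_0\ln K$ and $1\le\Delta\le K/2$. Then:*

*(a) The mean intensity satisfies $\int_J\big|E|U(\theta)|^2-\varpi(\theta)\big|\,d\theta\to0$.*

*(b) For every bounded continuous function $F$ on $\mathbb C$,*

$$\frac1{|J|}\int_JF\Big(\frac{U(\theta)}{\sqrt{\varpi(\theta)}}\Big)d\theta-E\,F(\sqrt{\varphi_n}\,Z)\to0\quad\text{in probability.}$$

Thus, in one received pulse, the fraction of time during which the intensity exceeds $I>0$ times its mean is

$$\exp(-I/\varphi_n)+o(1).$$

The Rayleigh law $e^{-I}$ holds if and only if $(\nu n-\ln\Delta)/\sqrt n\to+\infty$. For large $\Delta$ the transition is centered at

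$$n_s=\nu^{-1}\ln\Delta ,$$

and at $n=n_s+s\sqrt{n_s}$ one has $\varphi_n\to\Phi(\nu s/\sigma)$. When the relative bandwidth is of order one, $n_s$ is the Ehrenfest range $\nu^{-1}\ln K$ to leading order. When $\Delta$ is fixed, $n\to\infty$ suffices for saturation.

If $\varphi_n\to\varphi<1$, comparison of (a) and (b) gives

$$\lim_{I\to\infty}\lim_{n\to\infty}E\int_J|U|^2\,1_{\{|U|^2>I\}}\,d\theta=(1-\varphi)\int_J\varpi .$$

The rest of the energy is thus in spikes of diverging height that occupy a vanishing fraction of the time. In particular $E\int_J|U|^4$ diverges.

The mechanism is the following. A ray carries energy of order $1/|\det H|$ and delivers it in a time $1/\Delta$. Apart from powers of $n$, it stands out as a spike when $|\det H|<\Delta$ and joins the continuum otherwise. By (3), the second alternative has probability close to (4).

The remaining sections prove the theorem. By passing to subsequences we may assume that $\varphi_n\to\varphi$. Constants $c,C>0$ do not depend on $n$, $K$ or $\Delta$, and $n$ is large.

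## III. FROM WAVES TO RAYS

Here the wavefield is replaced by a ray sum, and the rays that form the continuum are identified. Without changing the law of the medium, write

$$V_m=V_m^0+\eta W_m,\qquad\eta=K^{-3/4},$$

where $V^0_m$ and $W_m$ are independent, with covariances $(1-\eta^2)B$ and $B$. From now on the eigenrays $y^j$, their Hessians and their amplitudes $A_j$ are those of $V^0$. Their arrival times $\tau_j=T(y^j)$ are computed in the full medium. The factor $1-\eta^2$ changes the law of $(w_1,\dots,w_n)$ by $o(1)$ in total variation, so (3) remains valid.

### A. A sum rule

**Lemma 1.** *Almost surely the eigenrays are nondegenerate and finite in number. If $g$ is a nonnegative or integrable functional of the screens, then*

$$E\sum_j|A_j|^2\,g\big(V^0_m(y^j_m+\cdot),W_m(y^j_m+\cdot)\big)=E\,g(V^0_m,W_m). \tag{5}$$

*Proof.* For $\zeta\in\mathbb R^n$, let $N(\zeta)$ be the sum of $g/|\det H|$ over the nondegenerate solutions of $Ly-V^{0\prime}(y)=\zeta$. Translating the screens by $L^{-1}\zeta$ shows that $EN(\zeta)$ does not depend on $\zeta$. For a probability density $\vartheta$, the area formula and stationarity give

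$$E\int\vartheta N\,d\zeta=E\Big[g\int\vartheta\big(Ly-V^{0\prime}(0)\big)dy\Big]=\frac{Eg}{n+1}.$$

This proves (5). By Sard's theorem almost every $\zeta$ has no degenerate solution, and the same translation shows that this holds almost surely at $\zeta=0$. The solutions form a bounded set, hence a finite one. ∎

A ray chosen according to its energy therefore sees unconditioned screens. In terms of these screens, with $p_m=V_m^{0\prime}(0)$,

$$y=L^{-1}p,\qquad\tau=\tfrac12\,p\cdot L^{-1}p-\sum_mV_m(0),\qquad w_m=V_m^{0\prime\prime}(0). \tag{6}$$

Call a ray *regular* if $\max|w_m|\le n$ and $\|H^{-1}\|\le n^2$. A regular ray is *weak* if $|\det H|>\Delta e^{n^{1/3}}$, *strong* if $|\det H|<\Delta e^{-n^{1/3}}$, and *intermediate* otherwise. By (5), (3) and Wegner's estimate, the mean values of $\sum|A_j|^2$ over regular, weak and intermediate rays tend to $1$, $\varphi$ and $0$.

We also need crude geometric bounds. Let

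$$\Gamma=1+\max_{m\le n,\ 1\le i\le3}\ \sup_z\frac{|\partial^iV_m^0(z)|}{\ln(3+|z|)} .$$

Gaussian concentration gives $P(\Gamma>s)\le Cne^{-cs^2}$. Every eigenray satisfies $|y|_\infty\le n^2\Gamma\ln(3+|y|_\infty)$.

Suppose that $y$ is regular and that $y+x$ is another eigenray. Taylor's formula gives $|Hx|_2\le\frac12M_3|x|_\infty|x|_2$, where $M_3$ bounds $|V_m^{0\prime\prime\prime}|$ between the two rays. Hence $|x|_\infty\ge2/(n^2M_3)\ge(n\Gamma)^{-C}$. It follows that there are at most $(n\Gamma)^{Cn}$ regular rays. Each has $|A_j|\le n^{Cn}$.

On the event $\Omega=\{\Gamma\le\ln^3n\}$ these bounds give the following:

- All eigenrays have $|y|_\infty\le n^3$.
- The first three derivatives of the screens $V^0_m$ are bounded on $[-n^3,n^3]$ by $\Lambda=C\ln^4n$.
- Distinct regular rays are at least $n^{-3}$ apart in the norm $|\cdot|_\infty$.

Clearly $P(\Omega)\to1$. Under the weighting (5), the translated screens have $\Gamma\le\ln n$, and $|y|_\infty\le n^3$, with probability tending to one. These two bounds imply $\Omega$, so

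$$E\Big[\sum_j|A_j|^2;\ \Omega^c\Big]\to0. \tag{7}$$

### B. Decoherence

**Lemma 2.** *Consider at most two depths $z_i$, at most two depths $z_i'$, and wavenumbers $k_i,k_i'\in[K/2,3K/2]$. Suppose that some depth in one group is at distance at least $\rho\in(0,1]$ from every depth in the other group, which may be empty. Then*

$$\Big|E\exp i\eta\Big(\sum k_iW_m(z_i)-\sum k_i'W_m(z_i')\Big)\Big|\le\exp(-cK^{1/2}\rho^8).$$

*Proof.* Let $z_1$ be the distinguished depth. Since $\int B>0$, the spectrum $\hat B$ is bounded below on an interval about the origin. Choose a real Schwartz function $b_0$ with $b_0(0)=1$ such that the spectrum of $b_0^2$ lies in that interval. Put

$$b(z)=b_0(z-z_1)^2\prod_i\Big(\frac{z-z_i'}{z_1-z_i'}\Big)^2 .$$

Then $b\ge0$, the spectrum of $b$ lies in the same interval, and $\|b\|_2\le C\rho^{-4}$. For the measure $\lambda=\sum k_i\delta_{z_i}-\sum k_i'\delta_{z_i'}$ we have $\int b\,d\lambda\ge K/2$. By Cauchy–Schwarz, the variance of $\int W_m\,d\lambda$ is at least $cK^2\rho^8$. Finally, $\eta^2K^2=K^{1/2}$. ∎

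Let $E_W$ denote the average over $W$. Lemma 2 and the crude bounds give, for every $N$,

$$E\sum_{j\ne j'\ \rm regular}|A_jA_{j'}|\sup_{k,k'}\big|E_We^{i(k\tau_j-k'\tau_{j'})}\big|\le E\big[(n\Gamma)^{Cn}e^{-K^{1/2}(n\Gamma)^{-C}}\big]=O(K^{-N}). \tag{8}$$

For the last step, split the expectation at $\Gamma=K^c$ with $c$ small, and use $n\le C_0\ln K$.

### C. The ray sum

**Lemma 3.** *Uniformly for $k\in[K/2,3K/2]$,*

$$E\Big|\Psi_k-\sum_{j\ \rm regular}A_je^{ik\tau_j}\Big|^2\to0 .$$

*Proof.* We know that $E|\Psi_k|^2=1$. By (8), the mean square of the ray sum is $1+o(1)$. It remains to show that the cross term is $1+o(1)$.

In the term belonging to ray $j$, center the integral (1) on $y^j$ and apply (5). Then average over the screens with $w$ held fixed. The cross term becomes $E[1_{\rm regular}\mathcal R(w)]$, where

$$\mathcal R=|\det H|^{1/2}e^{i\pi\mu/2}\Big(\frac k{2\pi i}\Big)^{n/2}\int e^{ikx\cdot Hx/2}\prod_m\chi_m(x_m)\,dx,$$

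$$\chi_m(x)=\exp\big\{-ikw_m\alpha(x)-\tfrac12k^2\beta(x)-k^2\eta^2(B(0)-B(x))\big\}.$$

Here $w_m\alpha(x)$ and $\beta(x)$ are the conditional mean and variance of $V^0_m(x)-V^0_m(0)-p_mx-\frac12w_mx^2$. Explicitly,

$$\alpha=\frac{B''(x)-B''(0)}{B''''(0)}-\frac{x^2}2,$$

$$\frac\beta{1-\eta^2}=2B(0)-2B(x)+2xB'(x)-B''(0)x^2-\frac{(B''(x)-B''(0))^2}{B''''(0)} .$$

Near the origin $\alpha=O(x^4)$ and $\beta\sim(1-\eta^2)|B^{(6)}(0)|x^6/36$. For $|x|\ge1$ both are quadratic polynomials. Also $\beta>0$ for $x\ne0$, because $\hat B>0$ on an interval. Hence $\beta\asymp\min(x^6,x^2)$.

Put $h=k^{-1/3}$. For regular rays $h|w_m|\le1$, and also $k^2\eta^2h^2\le1$. The functions $s\mapsto\chi_m(hs)$ therefore lie in a fixed bounded subset of Schwartz space, and they equal one at $s=0$. Writing them as $\int\hat\chi_m(\xi)e^{i\xi s}d\xi$, we obtain

$$\mathcal R=\int\exp\big(-\tfrac{ih}2\,\xi\cdot H^{-1}\xi\big)\prod_m\hat\chi_m(\xi_m)\,d\xi .$$

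Expand the exponential with a remainder of fixed order $N$. The zeroth term is one. The term of order $i\ge1$ contains $n^{2i}$ derivatives of $\prod_m\chi_m(hs_m)$ at the origin, and is at most $C_i(hn^4)^i$. The remainder is at most $C_N(hn^3)^NC_1^n$, where $C_1\ge1$ bounds $\|\hat\chi_m\|_1$. Since $C_1^n$ is bounded by a fixed power of $K$, a large $N$ gives $\mathcal R=1+o(1)$ uniformly. ∎

Define the arrivals

$$f_j(\theta)=nA_jG(n^2\theta-\tau_j).$$

By Lemma 3 and Plancherel's theorem, $U-\sum_{\rm regular}f_j\to0$ in $L^2(d\theta\,dP)$.

The mean profile follows from (6). The eigenvalues of $L$ are $4\sin^2(\pi i/(2n+2))$. Thus $p\cdot L^{-1}p/2n^2$ has the law of $\sum c_{n,i}\zeta_i^2$, where $c_{n,i}\to|B''(0)|/2(\pi i)^2$ and $c_{n,i}\le C/i^2$. The first two terms already have a bounded density, which converges in $L^1$. The density of the whole sum is therefore uniformly bounded and converges to $\varpi$ in $L^1$.

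The vector $p$ is independent of $w$ and of the values $V_m(0)$. Both $\sum V_m(0)$ and the pulse duration are $o(n^2)$. So for each class $\mathcal E$ of rays defined above,

$$E\sum_{j\in\mathcal E}|f_j(\theta)|^2=P(\mathcal E)\,\varpi(\theta)+o(1)\quad\text{in }L^1(d\theta), \tag{9}$$

and the left side is bounded by $C$. Here $P(\mathcal E)$ refers to the weighting (5).

Part (a) follows from (8) and (9) applied to the regular rays. The same equations show that the sum over intermediate rays tends to zero in $L^2(J\times P)$. For the strong rays, (5) gives

$$E\int\sum_{\rm strong}|f_j|\,d\theta\le C\Delta^{-1/2}E\big[|\det H|^{1/2};\ {\rm strong}\big]\le Ce^{-n^{1/3}/2}.$$

It therefore suffices to prove (b) with $U$ replaced by the sum over weak rays. All ray sums below are over weak rays unless stated otherwise.

## IV. STATISTICS OF RAY PAIRS

Rays that pass within a correlation length of each other have dependent amplitudes and phases. This section bounds the weight of such pairs.

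For two eigenrays $y$ and $y+x$, set $x_0=x_{n+1}=0$. Call a screen $m\in\{1,\dots,n\}$ *close* if $|x_m|<1$. The pair is *free* if no screen is close and $|x_{m-1}+x_{m+1}|\ge n^{-4}$ for $1\le m\le n$. Otherwise the pair is *linked*. In particular, every ray is linked to itself.

### A. The two-ray measure

Let $P_x$ be the centered Gaussian density with variance $D(x)=E(V_m^{0\prime}(x)-V_m^{0\prime}(0))^2$. We have $D(x)\asymp\min(x^2,1)$, and $D$ is constant for $|x|\ge1$. Define

$$M(dx)=\prod_{m=1}^nP_{x_m}(x_{m+1}-2x_m+x_{m-1})\,dx_m .$$

The Kac–Rice formula [11] expresses the mean of a weighted sum over the zeros of a smooth nondegenerate Gaussian field as an integral. The integrand is the density of the field at zero, times the conditional mean of the weight multiplied by the absolute Jacobian. We apply it to the two ray equations on the set where every $x_m\ne0$. The Jacobians cancel the determinants in $|A_j|^2|A_{j'}|^2$, and integration over $y$ gives $1/\det L$. For nonnegative weights $g$ depending on the screen values and derivatives along the two rays, summing over all eigenrays gives

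$$E\sum_{j\ne j'}|A_j|^2|A_{j'}|^2g=(n+1)\int E[g\mid x]\,M(dx). \tag{10}$$

On the right, the screens are translated to the first ray and conditioned on $V_m^{0\prime}(x_m)-V_m^{0\prime}(0)=(Lx)_m$.

No pairs are lost by requiring $x_m\ne0$. Under the weighting (5), Lemma 1 applied to the first $m-1$ screens shows that only finitely many values of $x_1\ne0$ lead to $x_m=0$. For each of them $x_{m+1}=-x_{m-1}\ne0$. Every later $x_l$ has a continuous conditional law, so $x_{n+1}\neq0$ almost surely.

Two properties of pairs will be used. First, on pairs with no close screen the Kac–Rice integrand is the product of the two single-ray integrands. Hence

$$E\sum_{\rm free}|f_j(\theta)|^2|f_{j'}(\theta)|^2\le\Big(E\sum_j|f_j(\theta)|^2\Big)^2. \tag{11}$$

Second, the ray equations show that $\tau_j-\tau_{j'}$ is the sum of an independent contribution from $W$ and of the terms

$$Y_m=V^0_m(x_m)-V^0_m(0)-\tfrac12x_m\big(V_m^{0\prime}(0)+V_m^{0\prime}(x_m)\big).$$

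The reflection $V^0_m(z)\to V^0_m(x_m-z)$ preserves the law of the screen. It reverses $Y_m$ and fixes $V_m^{0\prime}(x_m)-V_m^{0\prime}(0)$. These two Gaussian variables are therefore independent. As with $\beta$, the variance of $Y_m$ is comparable to $\min(x_m^6,x_m^2)$. Consequently the conditional density of $\tau_j-\tau_{j'}$ in (10) is at most

$$\frac C{s(x)},\qquad s(x)^2=\sum_m\min(x_m^6,x_m^2). \tag{12}$$

### B. Escape from close encounters

The factors of $M$ are the transition densities of the Markov chain

$$x_{m+1}=2x_m-x_{m-1}+\sqrt{D(x_m)}\,\zeta_m .$$

Let $Q$ be its path measure when $x_0=0$ and $x_1$ is distributed by Lebesgue measure on $[-2n^3,2n^3]$.

**Lemma 4.** *The $Q$-measure of paths having a close screen is at most $C\ln n$. The $Q$-measure of paths having at least $\ln^3n$ close screens is $O(n^{-N})$ for every $N$.*

*Proof.* Suppose that $x_m\ge0$ and $v=x_{m+1}-x_m\ge2$. Until the next close screen the chain agrees with an integrated Gaussian random walk. After $i$ further steps that walk has mean at least $(i+1)v$ and variance of order $i^3$. The probability of any later close screen is therefore at most

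$$C\sum_{i\ge1}i^{-3/2}e^{-cv^2/i}\le C/v. \tag{13}$$

The same holds with signs reversed. Taking $m=0$ and integrating over $x_1$ proves the first assertion.

For the second, write $\mathbf x_m=(x_m,x_{m+1})$. Fix $a>0$ and call $\mathbf x_m$ *deep* if $|\mathbf x_m|\le n^{-a}$. Starting values with $|x_1|\le n^{-a}$ have measure $2n^{-a}$. The remaining ones give $\mathbf x_1$ a density at most $Cn^a$. Each step is a mixture of area-preserving maps, so this bound persists. Paths with a deep state at some $m\le n$ thus have measure at most $Cn^{1-a}$.

Next we use the positivity of $\nu$. Choose $\ell_0$ so that $E\ln|\mathcal T_{\ell_0}e|\ge1$ for all unit vectors $e$. For small $\kappa>0$ it follows that $\sup_eE|\mathcal T_{\ell_0}e|^{-\kappa}<1$. Near the origin the chain has the form (2), with coefficients bounded by $C|\zeta_m|$ and converging to the independent Gaussians of section I B. By dominated convergence there are $\delta\in(0,1)$ and $\gamma<1$ such that

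$$E\big[|\mathbf x_{m+\ell_0}|^{-\kappa}\,\big|\,\mathbf x_m\big]\le\gamma|\mathbf x_m|^{-\kappa}\qquad\text{when }|\mathbf x_m|\le\delta .$$

Iterating this bound shows that, from a state that is not deep, the chain leaves the disc of radius $\delta$ within $C_a\ln n$ steps with probability at least $1/2$.

Now start at a close screen $m$, and let $m'>m$ be the first screen with $|x_{m'}|\ge\delta/2$. With probability at least $1/2$, either $\mathbf x_{m+1}$ is deep or $m'\le m+C_a\ln n$. Since $|x_{m'-1}|<1$, the incoming velocity at $m'$, measured away from zero, is at least $-1$. The kick at $m'$ has variance bounded below. So with probability bounded below the outgoing velocity makes (13) less than $1/2$.

Thus, from any close screen, there is a probability at least $c$ that the chain either becomes deep at the next step or has no close screen more than $C_a\ln n$ steps later. By the strong Markov property, the probability of $\ln^3n$ close screens with no deep state is at most $C\exp(-c_a\ln^2n)$. The total mass of $Q$ is $4n^3$ and $a$ is arbitrary, so the lemma follows. ∎

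### C. The weight of linked pairs

**Lemma 5.** *For weak rays,*

$$E\Big[\sum_{\rm linked}\Big(|A_j|^2|A_{j'}|^2+\int|f_j|^2|f_{j'}|^2d\theta\Big);\ \Omega\Big]\le n^{-1/2}(\ln n)^C .$$

*Proof.* Weak rays satisfy $\Delta|A_j|^2\le(n+1)e^{-n^{1/3}}$. The terms with $j=j'$ therefore contribute at most $Cn^3e^{-n^{1/3}}$. This is the only place where weakness is needed.

For $j\ne j'$, the integral over $\theta$ equals $n^2|A_j|^2|A_{j'}|^2$ times a probability density evaluated at $\tau_j-\tau_{j'}$. By (10) and (12), it suffices to prove

$$\int_{\mathcal L}\Big(1+\frac{n^2}{s(x)}\Big)M(dx)\le n^{-3/2}(\ln n)^C. \tag{14}$$

Here $\mathcal L$ is the set of linked $x$ that are possible on $\Omega$, namely those with

$$n^{-3}\le|x|_\infty\le2n^3,\qquad|(Lx)_m|\le\Lambda|x_m|\ \text{ for all }m.$$

Put $N_0=3\ln^3n$. There are three cases.

*No close screen.* Here $M$ agrees with a Gaussian measure of total mass $1/(n+1)$, under which each $x_{m-1}+x_{m+1}$ has variance at least $c$. The linked set has mass at most $Cn^{-4}$. Since $s(x)\ge1$, the contribution to (14) is $O(n^{-2})$.

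*Between one and $N_0$ close screens.* Adjoin $0$ and $n+1$ to the close screens. Let $(m_1,m_2)$ be a longest gap between consecutive members of this set. Its length is $\ell\ge n/(N_0+1)$.

Fix $x_{m_1},x_{m_1+1},x_{m_2-1},x_{m_2}$. Inside the gap all factors of $M$ have the same variance, and $s(x)^2\ge\sum_{\rm gap}x_m^2$. We may now drop the constraints on the interior variables. The integral of these factors over the interior variables is a transition density of the integrated random walk, and is at most $C\ell^{-2}$.

After normalization the interior variables are Gaussian, with precision form proportional to the sum of squared second differences. On the span of two disjoint smooth bumps of width comparable to $\ell$, this form is at most $C\ell^{-4}|x|_2^2$. The covariance therefore has two eigenvalues of size at least $c\ell^4$. Whatever the mean vector is, the average of $(\sum_{\rm gap}x_m^2)^{-1/2}$ is then at most $C\ell^{-2}$. The gap thus contributes at most

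$$C\ell^{-2}(1+n^2\ell^{-2})\le n^{-2}(\ln n)^C .$$

The factors $1,\dots,m_1$ of $M$ give the measure $Q$ on $x_1,\dots,x_{m_1+1}$. Each path has at most $N_0$ admissible values of $m_1\ge1$. By Lemma 4, the sum of these masses over $m_1\ge1$ is at most $CN_0\ln n$.

If $m_1=0$, we retain in the transition density the Gaussian factor $\exp[-(\ell x_1-x_{m_2})^2/C\ell^3]$. Its integral over $x_1$ is at most $C\sqrt n$. The same two bounds hold at the receiver end, by reversing the order of the screens. The choices $m_1=0$ and $m_2=n+1$ cannot occur together. This case therefore contributes at most $n^{-3/2}(\ln n)^C$.

*More than $N_0$ close screens.* The integrand in (14) is at most $Cn^{11}$, so it suffices to show that the mass is $O(n^{-N})$ for every $N$.

Suppose first that $|x_m|,|x_{m+1}|\ge n^{-5}$ for some $m$. The two corresponding factors of $M$ are each at most $Cn^5$. The other factors form two copies of $Q$, one running from the source to $m$ and one from the receiver to $m+1$. One of these paths has at least $\ln^3n$ close screens. Lemma 4 and a sum over $m$ give the bound.

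Otherwise, start from a screen with $|x_m|\ge n^{-3}$. Its neighbors are smaller than $n^{-5}$. The inequality $|x_{l-1}+x_{l+1}|\le(\Lambda+2)|x_l|$ then shows, step by step, that all $x_l$ with the parity of $m$ exceed $n^{-3}/2$ in size. All the others are smaller than $n^{-5}$. Because $x_0=x_{n+1}=0$, both $m$ and $n$ are odd.

Bound each odd factor of $M$ by $Cn^3$, and integrate $x_n,x_{n-2},\dots,x_3$ against the even factors. Each even variable then gives $2n^{-5}$, and $x_1$ gives $4n^3$. The mass is at most $Cn^6(Cn^{-2})^{(n-1)/2}$. This proves (14). ∎

## V. GAUSSIAN STATISTICS

We now show that the weak arrivals add up to a Gaussian signal. Lemma 2 removes all groups of four rays except those that shadow one another, and Lemma 5 controls the groups that remain. Throughout this section we work on $\Omega$ and set $\rho=K^{-1/32}$.

### A. Rays that shadow a pair

A regular ray *follows* the pair $(j_1,j_2)$ if at every screen it is within $\rho$ of at least one of the two rays.

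**Lemma 6.** *A pair of regular rays has at most $(\ln n)^C$ followers. A free pair is followed only by its own two members.*

*Proof.* The separation of two eigenrays, measured over two consecutive screens, grows by at most a factor $\Lambda+3$ per step. If they are within $2\rho$ at two consecutive screens, they remain within $n^{-4}$ for the next $\ell_1=\lfloor c\ln K/\ln\ln n\rfloor$ screens.

Label each screen by a member of the pair to which the follower is near. Distinct regular rays are $n^{-3}$ apart, so the labels at the screens $i\ell_1$ and $i\ell_1+1$, for $i\ge0$, determine the follower. There are at most $4^{1+n/\ell_1}\le(\ln n)^C$ choices.

Now let the pair be free, with separation $x$. The labels are then unique. Suppose that screen $m$ has label $j_1$, and let $d$ be the displacement of the follower from ray $j_1$. The ray equations give $|d_{m-1}+d_{m+1}|\le(\Lambda+2)\rho$.

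If exactly one neighboring screen had label $j_2$, the separation $x$ there would be at most $(\Lambda+4)\rho$ in size. If both did, we would have $|x_{m-1}+x_{m+1}|\le(\Lambda+4)\rho<n^{-4}$. Both are impossible for a free pair. The label is therefore constant, and the follower coincides with that member of the pair. ∎

### B. The central limit

Let $\theta_1,\theta_2$ be independent and uniform on $J$, and fix $\lambda_1,\lambda_2\in\mathbb C$. Write $E'$ for the expectation over these times and the medium, restricted to $\Omega$. Define

$$a_j=\lambda_1f_j(\theta_1)+\lambda_2f_j(\theta_2),\qquad X=\sum_ja_j,\qquad S=\sum_j|a_j|^2,$$

$$v=\varphi\big(|\lambda_1|^2\varpi(\theta_1)+|\lambda_2|^2\varpi(\theta_2)\big).$$

Lemma 5 gives

$$E'\sum_{\rm linked}|a_j|^2|a_{j'}|^2\le n^{-1/2}(\ln n)^C. \tag{15}$$

We first show that the incoherent intensity $S$ is self-averaging. Let $S(\theta)=\sum|f_j(\theta)|^2$ and $\bar S(\theta)=ES(\theta)\le C$. By (11),

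$$E\big[(S(\theta)-\bar S(\theta))^2;\Omega\big]\le E\Big[\sum_{\rm linked}|f_j|^2|f_{j'}|^2;\Omega\Big]+2\bar S(\theta)\,E[S(\theta);\Omega^c].$$

The integral over $\theta$ of the right side tends to zero, by Lemma 5 and (7). The terms of $S$ that involve both times have mean $O(n^{-2})$, because $\int|f_j|\,d\theta\le C|A_j|/n$. With (9), this yields

$$E'|S-v|\to0. \tag{16}$$

Next consider a product $a_{j_1}a_{j_2}\bar a_{j_3}\bar a_{j_4}$. Call the quadruple *coherent* if $j_3$ and $j_4$ follow $(j_1,j_2)$, and $j_1$ and $j_2$ follow $(j_3,j_4)$.

On $\Omega$ there are at most $n^{Cn}$ weak rays. Each $a_j$ is an integral over $k$ of $\exp(-ik\eta\sum_mW_m(y_m^j))$ against a measure that does not involve $W$ and has total variation at most $Kn^{Cn}$. By Lemma 2, any collection of incoherent quadruples chosen independently of $W$ contributes at most

$$K^Cn^{Cn}e^{-cK^{1/4}}=o(1)$$

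after averaging over $W$. We call such terms negligible.

In a coherent quadruple, Lemma 6 leaves two possibilities. Either both pairs are linked, or both are free and $\{j_1,j_2\}=\{j_3,j_4\}$. For the first kind we use

$$2|a_{j_1}a_{j_2}a_{j_3}a_{j_4}|\le|a_{j_1}a_{j_2}|^2+|a_{j_3}a_{j_4}|^2$$

together with the bound on the number of followers. By (15),

$$E'\sum_{\text{coherent, linked}}|a_{j_1}a_{j_2}a_{j_3}a_{j_4}|\le n^{-1/2}(\ln n)^C\to0. \tag{17}$$

Group the rays by their depth at the last screen, setting

$$X_b=\sum_{j:\ b\le y^j_n<b+1}a_j\quad(b\in\mathbb Z),\qquad O=\sum_{j\ne j':\ |y_n^j-y_n^{j'}|\le\rho}a_j\bar a_{j'} .$$

All pairs that occur in $|X_b|^4$ are linked.

A term of $|O|^2$ has the form $a_ja_{l'}\bar a_{j'}\bar a_l$. If it were coherent with free pairs, then $\{j,l'\}=\{j',l\}$, and $j\ne j'$ would force $j'=l'$. The pair $(j,j')$ would then be free, although its last screen is close. So only linked coherent quadruples occur here as well. By (17),

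$$E'\sum_b|X_b|^4\to0,\qquad E'|O|^2\to0. \tag{18}$$

Let $\mathcal F$ be generated by $\theta_1,\theta_2$, $V^0$ and $W_1,\dots,W_{n-1}$. Given $\mathcal F$, the variable $X_b$ depends only on $W_n$ in $[b,b+1)$. The sequence $(X_b)$ is therefore finite and 1-dependent.

Lemma 2, applied to $W_n$, shows that $\sum_b|E[X_b|\mathcal F]|$ and $E[X^2|\mathcal F]$ are negligible. It also shows that $E[|X|^2|\mathcal F]$ differs negligibly from $E[S+O|\mathcal F]$. By (16) and (18), the conditional variance of $\operatorname{Re}X$ tends to $v/2$ in probability, and the sum of the conditional fourth moments tends to zero.

We use the following central limit theorem [12]. If a centered 1-dependent triangular array has row-sum variance tending to a positive limit, and the sum of its fourth moments tends to zero, then the row sums are asymptotically normal. Apply it conditionally along almost surely convergent subsequences. When $v=0$, Chebyshev's inequality suffices instead. Since $P(\Omega)\to1$,

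$$E\big[e^{i\operatorname{Re}X}\,\big|\,\mathcal F\big]-e^{-v/4}\to0\quad\text{in probability.}$$

The coefficients $\lambda_1,\lambda_2$ are arbitrary, and by section III the other rays do not affect the limit. Jointly with $(\theta_1,\theta_2)$, therefore,

$$\Big(\frac{U(\theta_1)}{\sqrt{\varpi(\theta_1)}},\frac{U(\theta_2)}{\sqrt{\varpi(\theta_2)}}\Big)\Rightarrow\sqrt\varphi\,(Z_1,Z_2),$$

where $Z_1$ and $Z_2$ are independent copies of $Z$. The time average in part (b) consequently has mean tending to $EF(\sqrt\varphi Z)$ and variance tending to zero. This completes the proof of the theorem. ∎

## VI. DISCUSSION

We have shown that the two parameters of the lognormal ray law fix the saturation of a pulse. The Lyapunov exponent sets the range at which saturation occurs, and the variance of the finite-range exponents sets the width of the transition. The carrier frequency does not appear in (4).

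Each obstacle raised in [1] has a definite outcome in this model. Phase correlations are confined to linked pairs, whose weight vanishes. Rays near caustics can be left out of the sum at a vanishing cost in mean square. The lognormal tail does spoil the usual central limit theorem, and it does so by withholding the fraction $1-\varphi_n$ of the energy from the continuum. The bandwidth determines where that tail begins. Lemma 3 also supports, in this setting, the view of Tomsovic and Heller [13] that ray sums remain accurate beyond the Ehrenfest range.

The result has limits. It is asymptotic, and it is proved for discrete screens with smooth finite-range correlations in a homogeneous background. A sound channel and an internal-wave spectrum are not included, so no quantitative comparison with ocean data is claimed. Convergence of the histogram does not imply that the scintillation index tends to one when $\varphi_n\to1$, since rare spikes may still dominate the fourth moment. Finally, well before saturation the theorem says only that the signal between spikes is small compared with its root mean square value. The analogy with [8] suggests a stable law on that smaller scale, but this is not proved here.
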